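\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large \bf
Equilibrium of charges and permutation of factors:\\[0.5ex]
a short proof of Loutsenko's classification
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} \bf Abstract \end{center}

\begin{quote}
We give a short, self-contained proof of the classification of planar equilibria of
Coulomb charges $1$ and $-2$. It rests on two operators $AB$ and $BA$, each of which
depends on the charges of one kind only.
\end{quote}

\section*{I. Introduction. Loutsenko polynomials}

Burchnall and Chaundy \cite{BC} asked for which polynomials $p,q$, free of common and
multiple roots, both $(p/q)^2$ and $(q/p)^2$ have rational primitives. The answer is given
by the Adler--Moser polynomials \cite{AM}, whose roots are equilibrium positions of
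charges $\pm1$ \cite{Bartman}. Loutsenko \cite{L} posed the same question for
\begin{equation}
\int\frac{p}{q^2}\,dz,\qquad \int\frac{q^4}{p^2}\,dz .
\label{integrals}
\end{equation}
This leads to charges $1$ and $-2$ and to Bartman's equation
\begin{equation}
\{p,q\}:=p''q-4p'q'+4pq''=0 .
\label{bilinear}
\end{equation}
The main result of \cite{L}, Proposition 1 there and below, says that the recurrence
\begin{equation}
\begin{array}{l}
q_{i+1}'q_i-q_{i+1}q_i'=(3i+1)\,p_i,\\[0.5ex]
p_i'p_{i-1}-p_ip_{i-1}'=(6i-1)\,q_i^4,
\end{array}
\qquad p_0=q_0=1,\quad i\in\mathbb Z,
\label{recurrence}
\end{equation}
has only polynomial solutions and produces every equilibrium.

Each step of (\ref{recurrence}) requires one of the integrals (\ref{integrals}), so the
whole difficulty is to show that a logarithm never appears. In \cite{L} this is deduced
from a residue calculation, valid for pairs without common or multiple roots. The
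induction, however, meets other pairs, both for special constants of integration and on
the way down from a genuine equilibrium. For such pairs (\ref{bilinear}) alone does not
exclude logarithms (see \cite{DK2} and the examples in Section IV).

These pairs are covered by the theory of Mukhin and Varchenko \cite[Section 3]{MV},
specialized to the present case in \cite[Section 4]{VWW}. There one proves the residue
criterion for nondegenerate pairs and shows that almost every step preserves
nondegeneracy. One then shows that the integrals remain rational in a limit, and that
every step from a limiting pair is a limit of steps.

We replace this chain of arguments by the identity
$$
A\,(BA)^N B=(AB)^{N+1}.
$$
A solution of (\ref{bilinear}) defines operators $AB$ and $BA$, the first depending only
on $q$ and the second only on $p$. By the identity, they have branching at the same
points. Hence branching can occur only at common roots of $p$ and $q$, and it cannot be
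created by changing one polynomial of the pair. This gives polynomiality and completeness
together. No limits or generic constants enter either argument, and degenerate pairs need
no separate treatment. The only analytic tool is Cauchy's existence theorem for linear
differential equations.

Several ingredients are known. The scheme of ascent and descent and Lemma
\ref{equivalence} come from \cite{BC,L}; for the partial fractions see also \cite{LY1}.
The two operators are the Lax operators of the Sawada--Kotera and Kaup--Kupershmidt
equations, whose Miura relation is due to Fordy and Gibbons \cite{FG}. Their connection
with $q$ and $p$ appears in \cite{DK1,LY2}. The closest work is \cite{LY2}, where the
polynomials are generated by third order Darboux transformations and completeness is
quoted from \cite{L,LY1}. Preservation of trivial monodromy under Darboux transformations
is a classical idea \cite{DG}. Grigorev and Mukhin \cite{GM} recently related it to the
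theory of \cite{MV} for second order operators. Our contribution is the use of the two
operators, in Lemma \ref{key}, to control the entire induction. No result of these papers
is assumed below.

\section*{II. Rational integrals, equilibrium and degrees}

Let $p,q$ be nonzero rational functions, and put
$$
f=\frac{p}{q^2},\qquad v=\frac{f'}{f}=\frac{p'}{p}-2\,\frac{q'}{q}.
$$
The integrals (\ref{integrals}) are $\int f\,dz$ and $\int f^{-2}dz$. From
$p''/p=(\ln p)''+(p'/p)^2$ and the same formula for $q$ we get
$\{p,q\}/(pq)=v^2+(\ln p)''+4(\ln q)''$, that is,
\begin{equation}
\frac{\{p,q\}}{pq}=v^2+v'+6(\ln q)''=v^2-2v'+3(\ln p)'' .
\label{identity}
\end{equation}
Let $p,q$ have orders $a,b$ at a point $x$, and set $t=z-x$, $\sigma=a-2b$. Write
$f=Ct^\sigma(1+\phi t+\dots)$, so that $v=\sigma/t+\phi+O(t)$. Then (\ref{identity}) gives
\begin{equation}
\frac{\{p,q\}}{pq}=\frac{\sigma(\sigma-1)-6b}{t^2}+\frac{2\sigma\phi}{t}+O(1).
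\label{local}
\end{equation}

\begin{lemma}
\label{equivalence}
Let $p,q$ be monic polynomials without common or multiple roots. Place a charge $Q_j=1$ at
each root $z_j$ of $p$ and a charge $Q_j=-2$ at each root $z_j$ of $q$. The following are
equivalent: both integrals (\ref{integrals}) are rational; $\{p,q\}=0$; the configuration
is a critical point of
\begin{equation}
E=\sum_{j<k}Q_jQ_k\ln|z_j-z_k| .
\label{energy}
\end{equation}
\end{lemma}

Proof: At $z_j$ we have $\sigma=Q_j$ and $\phi=\phi_j:=\sum_{k\ne j}Q_k/(z_j-z_k)$. Each
condition says that all $\phi_j$ vanish. Indeed, the residue of $f$ at a root of $q$ is
$C\phi_j$, and that of $f^{-2}$ at a root of $p$ is $-2C^{-2}\phi_j$. The double pole in
(\ref{local}) is absent for $(a,b)=(1,0)$ and $(0,1)$, and (\ref{identity}) vanishes at
infinity, so $\{p,q\}/(pq)=\sum_j 2Q_j\phi_j/(z-z_j)$. Finally, $E$ is real and
$\partial E/\partial z_j=Q_j\phi_j/2$. $\Box$

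\medskip

From now on a {\it solution} is a pair of nonzero rational functions with $\{p,q\}=0$.

\begin{lemma}
\label{degrees}
Every solution consists of polynomials. Its total charge $s=\deg p-2\deg q$ determines the
degrees:
$$
\deg p=\frac{s(s+2)}{3},\qquad \deg q=\frac{s(s-1)}{6}.
$$
In particular, $s\not\equiv2\pmod 3$.
\end{lemma}

Proof: By (\ref{local}) and $a=\sigma+2b$, at every point
\begin{equation}
6b=\sigma(\sigma-1),\qquad 3a=\sigma(\sigma+2).
\label{orders}
\end{equation}
As $\sigma$ is an integer, $6b\ge0$ and $3a\ge-1$. Thus the integers $a,b$ are
nonnegative, and there are no poles. The coefficient of $z^{-2}$ in (\ref{identity}) at
infinity gives the same relations with $\deg p,\deg q,s$ in place of $a,b,\sigma$. $\Box$

\section*{III. Factorization and absence of logarithms}

Write $\partial=d/dz$. All operators below are monic linear differential operators with
rational coefficients. Near a point $x$ we let them act on holomorphic functions on the
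universal cover of a small punctured disc, chosen free of poles of the coefficients.

We call $T$ {\it unbranched at} $x$ if, for every $N\ge1$, all functions annihilated by
$T^N$ are single-valued in this punctured disc. By Cauchy's theorem, $T$ is unbranched
wherever its coefficients are holomorphic.

\begin{lemma}
\label{swap}
$AB$ is unbranched at $x$ iff $BA$ is.
\end{lemma}

Proof: Let $AB$ be unbranched at $x$ and $(BA)^Ny=0$. Solve $Bw=y$ on the cover. Then
$(AB)^{N+1}w=A(BA)^Ny=0$. So $w$ is single-valued, and so is $y=Bw$. The converse follows
by symmetry. $\Box$

\medskip

For a solution $(p,q)$ take $A=\partial+v$ and $B=(\partial-v)\partial$. Multiplying out
and using the two forms of (\ref{identity}), we obtain
\begin{equation}
\begin{array}{l}
AB=\partial^3-(v^2+v')\,\partial=\partial^3+6(\ln q)''\,\partial=:L_q,\\[1ex]
BA=\partial^3+(2v'-v^2)\,\partial+v''-vv'
=\partial^3+3(\ln p)''\,\partial+\frac32(\ln p)'''=:M_p .
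\end{array}
\label{factorization}
\end{equation}
We call the solution {\it unbranched} if $L_q$ is unbranched at every $x\in\mathbb C$. By
Lemma \ref{swap}, it is equivalent to ask this of $M_p$. Thus the property can be read
from $q$ alone, and also from $p$ alone.

\begin{lemma}
\label{key}
(a) A solution without common roots is unbranched.

(b) For an unbranched solution both integrals (\ref{integrals}) are rational. For any
constants of integration, the pairs $(p,\tilde q)$ and $(\tilde p,q)$, where
$$
\tilde q=q\int f\,dz,\qquad \tilde p=p\int f^{-2}dz,
$$
are again unbranched solutions.
\end{lemma}

Proof: (a) At each $x$, either $q(x)\ne0$ or $p(x)\ne0$. So one of $L_q,M_p$ has
holomorphic coefficients at $x$, and by Lemma \ref{swap} both are unbranched there.

(b) Since $\partial+v=f^{-1}\partial f$ and $\partial-v=f\partial f^{-1}$, the operator
$L_q=f^{-1}\partial f^2\partial f^{-1}\partial$ annihilates $\int f$ and
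$y=\int\left(f\int f^{-2}\right)$. Hence $\int f$ and $y'/f=\int f^{-2}$ are single-valued
around every point. They contain no logarithms and are therefore rational.

The Wronskians $W=\tilde q'q-\tilde qq'$ and $V=\tilde p'p-\tilde pp'$ equal $p$ and $q^4$
respectively. Therefore
$$
q\{p,\tilde q\}-\tilde q\{p,q\}=4(pW'-p'W)=0,\qquad
p\{\tilde p,q\}-\tilde p\{p,q\}=qV'-4q'V=0,
$$
and the new pairs are solutions. Each shares a polynomial with $(p,q)$, so each is
unbranched. $\Box$

\section*{IV. Classification of equilibria}

We can now settle the three problems of \cite{L}: rationality of (\ref{integrals}),
equilibrium of the charges, and solution of (\ref{bilinear}). The recurrence
(\ref{recurrence}) is solved outwards from $p_0=q_0=1$, in the orders
$q_1,p_1,q_2,\dots$ and $p_{-1},q_{-1},p_{-2},\dots$, with one free constant at each step.
The first constant of each branch is a translation of $z$, so one may normalize $q_1=z$
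and $p_{-1}=z$.

\begin{proposition}
\label{main}
(i) For all values of the constants, the solutions of (\ref{recurrence}) are monic
polynomials with
$$
\deg p_i=i(3i+2),\qquad \deg q_i=\frac{i(3i-1)}{2},\qquad i\in\mathbb Z .
$$
The pairs $(p_i,q_i)$ and $(p_i,q_{i+1})$ satisfy (\ref{bilinear}) and have rational
integrals (\ref{integrals}).

(ii) For monic polynomials $p,q$ without common or multiple roots, the following are
equivalent:
\begin{itemize}
\item both integrals (\ref{integrals}) are rational;
\item charges $1$ at the roots of $p$ and $-2$ at the roots of $q$ form a critical point
of (\ref{energy});
\item $\{p,q\}=0$;
\item $(p,q)=(p_i,q_i)$ or $(p_i,q_{i+1})$ for some $i\in\mathbb Z$ and some values of the
constants.
\end{itemize}

(iii) The constants can be chosen so that none of these pairs has common or multiple
roots. Thus all the listed degrees occur for genuine equilibria.
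\end{proposition}

Proof:

\begin{itemize}

\item {\it One step.} Let $(p,q)$ be a monic unbranched solution of total charge $s$. Note
that $s\ne-1$ by Lemma \ref{degrees}. The equations
\begin{equation}
\tilde q'q-\tilde qq'=(s+1)\,p,\qquad \tilde p'p-\tilde pp'=(1-2s)\,q^4
\label{step}
\end{equation}
have general solutions $\tilde q=(s+1)q\int f$ and $\tilde p=(1-2s)p\int f^{-2}$. By
Lemmas \ref{key} and \ref{degrees}, $(p,\tilde q)$ and $(\tilde p,q)$ are unbranched
polynomial solutions. Integrating $f=z^s+\dots$ and $f^{-2}=z^{-2s}+\dots$ termwise at
infinity gives
$$
\tilde q/q=(z^{s+1}+\dots)+c,\qquad \tilde p/p=(z^{1-2s}+\dots)+c,
$$
where $c$ is the free constant. If $c=0$, or if the displayed exponent is positive, the
new pair is monic, with total charge $-2-s$ or $1-s$ respectively.

\item {\it The chain.} Give $(p_i,q_i)$ the label $3i$ and $(p_i,q_{i+1})$ the label
$-3i-2$:
$$
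\begin{array}{cccccccc}
\cdots&(p_{-1},q_{-1})&(p_{-1},q_0)&(p_0,q_0)&(p_0,q_1)&(p_1,q_1)&(p_1,q_2)&\cdots\\
\cdots&-3&1&0&-2&3&-5&\cdots
\end{array}
$$
Every integer $s\not\equiv2\pmod3$ occurs once, and $|s|$ increases away from the centre.
A change of $q$ acts on labels by $s\mapsto-2-s$, and a change of $p$ by $s\mapsto1-s$.
These reflections reverse the signs of $s+1$ and $1-2s$ respectively. Since
(\ref{recurrence}) is (\ref{step}) at $s=3i$, the relation between two neighbours is
(\ref{step}) read from either of them.

\item {\it Ascent.} The pair $(1,1)$ is unbranched. A step away from the centre changes
$q$ when $s\ge0$ or $p$ when $s\le0$, so its exponent is positive. By induction, for all
constants, every pair of the chain is a monic unbranched solution whose total charge is
its label. Lemmas \ref{degrees} and \ref{key}(b) now give (i).

\item {\it Descent.} Every monic unbranched solution belongs to the chain, by induction on
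$|s|$. If $s=0$, it is $(1,1)$ by Lemma \ref{degrees}. Otherwise make the step towards the
centre with $c=0$. The result is a monic unbranched solution with smaller $|s|$, so it
belongs to the chain. The original pair solves the next equation of (\ref{recurrence}),
so it belongs to the chain too. Together with Lemma \ref{key}(a), Lemma
\ref{equivalence} and (i), this proves (ii).

\item {\it Choice of constants.} If $p,q$ have no common root, then neither have
$p,\tilde q+cq$, nor $\tilde p+cp,q$, except for finitely many $c$. We avoid these values
at each step. By (\ref{orders}), $b=0$ forces $a\le1$ and $a=0$ forces $b\le1$, so all
roots are then simple. This proves (iii). $\Box$

\end{itemize}

The first polynomials of the two branches are
$$
q_1=z,\quad p_1=z^5+t_1,\quad q_2=z^5+\tau_2z-4t_1;\qquad
p_{-1}=z,\quad q_{-1}=z^2+\tau_{-1}.
$$
Two further examples illustrate the role of Lemma \ref{key}.

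The pair $(p_{-2},q_{-2})=(z^8+2z,\;z^7-5)$ is a genuine equilibrium. The only step that
lowers its degrees leads to $(z^8+2z,\;z^2)$, which has a common and a multiple root. Thus
the descent cannot avoid degenerate pairs.

The pair $p=(z^2-1)^8$, $q=z(z^2-1)^2$ also satisfies (\ref{bilinear}). But
$q^4/p^2=z^4/(z^2-1)^8$ has residue $\frac12\binom{3/2}{7}\ne0$ at $z=1$, as the
substitution $u=z^2$ shows. Thus the residue criterion fails for degenerate pairs in
general, and the restriction on roots in (ii), which is also made in \cite{L}, cannot be
dropped.

\section*{V. Conclusion}

The proof gives slightly more than Proposition \ref{main}. Whatever its roots, a monic
solution of (\ref{bilinear}) comes from (\ref{recurrence}) exactly when it is unbranched,
and this needs checking only at the common roots of $p$ and $q$.

For a degenerate pair the energy (\ref{energy}) is undefined. If coincident charges are
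merged into single charges $\sigma$, the resulting system is still in equilibrium, because
the residue $2\sigma\phi$ in (\ref{local}) vanishes.

\end{document}
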